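\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb,mathtools}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BX}{\mathbf{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
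\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\inprod}{\langle}{\rangle}

\title{\bf An Elementary $O(\log n)$-Approximation Algorithm\\ for Bipartiteness Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soma, Ye, and Yoshida showed that the bipartiteness ratio of an $n$-vertex undirected graph can be approximated within a factor $O(\log n)$ by a cut-matching game with $O(\log^2 n)$ rounds.
We give a short proof of their theorem, for arbitrary vertex and edge weights and within the same time bounds.
The new ingredient is a substitute for matrix multiplicative weights: a chain of $\lceil\log_2 n\rceil$ matrices, each of which is repeatedly averaged with its predecessor.
The chain is analyzed by expanding one square and telescoping twice, and the random vector that the game needs can be sampled from it exactly.
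No matrix exponential, Golden--Thompson-type inequality, or approximate Gram decomposition is needed.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph, and write $n=\abs{V}$ and $m=\abs{E}$.
Each edge $e$ has a positive integer weight $w(e)$, and each vertex $i$ has a positive integer weight $b(i)$.
For a nonzero $\Bx\in\{0,\pm1\}^V$, put
\[
  \cost(\Bx):=\sum_{(i,j)\in E}w(i,j)\,\abs{x_i+x_j},
  \qquad
  \beta_b(\Bx):=\frac{\cost(\Bx)}{\sum_{i\in V}b(i)\,\abs{x_i}}.
\]
The smallest value of $\beta_b(\Bx)$ is the \emph{$b$-bipartiteness ratio} $\beta_b(G)$.
It is small when some nearly bipartite part of $G$ is only weakly attached to the rest.
Trevisan~\cite{Tre12} introduced the case in which $b$ is the weighted degree, tied it to the top eigenvalue of the normalized Laplacian, and used it to approximate maximum cut.
Soma, Ye, and Yoshida~\cite{SYY25} obtained an $O(\log n)$-approximation for general $b$ from a small number of maximum flows.

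\subsection{Our Contributions}

We give an elementary proof of the main theorem of~\cite{SYY25} (Theorems~1.1 and~3.12 there), using a different algorithm. Throughout,
\[
  \mu:=\min\{b(V),\ n^2,\ 2(m+n)\}.
\]

\begin{theorem}[short version of Theorem~\ref{thm:main}]
A randomized algorithm outputs, with probability $1-1/\poly(n)$, a nonzero $\Bx\in\{0,\pm1\}^V$ with $\beta_b(\Bx)\le O(\log n)\cdot\beta_b(G)$.
It uses $O(\log(w(E)b(V))\cdot\log^2n)$ max-flow computations in undirected networks of size $O(m+n)$, and $O(\log(w(E)b(V))\cdot\mu\log^5n)$ further arithmetic operations.
\end{theorem}

The ratio and the number of flows are those of~\cite{SYY25}.
Our factor $\mu\log^5n$ is at most the corresponding factor $\log^3n\cdot\max\{\log^2n,\log b(V)\}\cdot\min\{b(V),n^2\}$ in that paper.
The outside results we use are general facts about flows and two tail estimates for a single Gaussian variable.
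Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{The steps of the two proofs.}\label{tab:compare}
\begin{tabular}{p{0.17\linewidth}p{0.41\linewidth}p{0.32\linewidth}}
Step & \cite{SYY25} & This work\\ \hline\hline
Cuts and flows & Uncrossing in skew-symmetric graphs, well-linkedness & Triangle inequality (Lemma~\ref{lem:flow})\\ \hline
Eigenvalue bound & Regret bound for matrix multiplicative weights (cited) & Expanding a square (Lemma~\ref{lem:chain})\\ \hline
One round & Gaussian tails, Laurent--Massart bound, resampling & Gaussian tails (Lemma~\ref{lem:progress})\\ \hline
Implementation & Johnson--Lindenstrauss lemma, Taylor truncation, error analysis & Exact recurrence (Lemma~\ref{lem:sample})\\ \hline
\end{tabular}
\end{table}

\subsection{Our Technique}

We keep the outer form of the game in~\cite{SYY25}.
Fix a target ratio $r$.
In round $t$, the cut player draws a Gaussian vector and names the set of its positive coordinates.
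One maximum flow then yields either a vector of ratio below $r$, or a matrix $\zeros\preceq\BF_t\preceq\BI$ that records the endpoints of the flow paths.
If $\sum_t\BF_t\succeq\Omega(\log n)\,\BI$ after $O(\log^2n)$ rounds, then $\beta_b(G)=\Omega(r/\log n)$.
The difficulty is to choose the covariance of the Gaussian vector so as to force this inequality.

For this we use matrices $\BU_0,\dots,\BU_k$ with $k=\lceil\log_2n\rceil$.
The matrix $\BU_0$ is always zero, and the others start at $\BI$.
On receiving $\BF$, we update them simultaneously by
\[
  \BU_\ell\gets(\BI-\BF)\,\BU_\ell+\BF\,\BU_{\ell-1}\qquad(\ell=1,\dots,k).
\]
The covariance is $\BX=\sum_\ell2^{-\ell}\BU_\ell\BU_\ell^\top$.
We sum one inequality along this chain in two ways.
With weights $2^{-\ell}$, it shows that $\tr\BX$ drops by at least $\frac12\tr(\BF\BX)$, which eventually drives every $\BU_\ell$ close to zero.
With unit weights, it shows for each $\Bz$ that $\sum_\ell\norm{\Bz-\BU_\ell\Bz}^2$ grows by at most $\Bz^\top\BF\Bz$.
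This sum starts at $0$ and ends at $\Omega(k)\norm{\Bz}^2$, which is the required eigenvalue bound.

For intuition, suppose that each $\BF$ is a diagonal $0/1$ matrix marking which of $n$ experts have just erred.
Then $\BU_\ell$ marks the experts with fewer than $\ell$ mistakes, and $\BX$ gives weight $2^{-q}-2^{-k}$ to an expert with $q\le k$ mistakes.
So the chain is a form of the weighted majority rule~\cite{LW94} that still works when the matrices do not commute.

\subsection{Related work}

The closest work is~\cite{SYY25}.
From it we take the flow network, the matrices $\BF_t$, the choice of one sign class of a Gaussian vector, and the union bound over pairs of vertices.
The doubled graph inside the network was used earlier for minimum uncut~\cite{ACMM05}.

The cut-matching game is due to Khandekar, Rao, and Vazirani~\cite{KRV09}.
Their cut player follows a random walk and tracks a squared Frobenius norm, which gives an $O(\log^2n)$-approximation for sparsest cut.
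Our chain with $k=1$ is the signed version of that walk.
The ratio $O(\log n)$ was reached by Arora and Kale~\cite{AK16} with matrix multiplicative weights, and by Orecchia, Schulman, Vazirani, and Vishnoi~\cite{OSVV08} with matrix exponentials or high powers of a walk; see also~\cite{LTW24}.
These analyses rest on trace inequalities of Golden--Thompson or Lieb--Thirring type.
A single random vector per round is already used in~\cite{KRV09,OSVV08}.
Two recent papers reduce the number of rounds for ordinary expansion.
Spalding-Jamieson~\cite{Spa26} combines matrix multiplicative weights with a sharper projection bound, and Vaughn~\cite{Vau26} combines the trace of a matrix power with mutual information.
We do not pursue such improvements here.

We are not aware of an earlier use of the chain, but it has two precursors in quantum information theory.
For $k=1$ and orthogonal projections $\BF_t$, inequality~\eqref{eq:drift} below is the estimate behind Sen's noncommutative union bound~\cite{Sen12}.
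Also, the differences $\BU_{\ell+1}-\BU_\ell$ are the first $k$ coefficients of the polynomial $\prod_t(\BI-(1-\zeta)\BF_t)$ in $\zeta$.
Treating the step size in such a product as a variable was suggested by the multivariate trace inequalities of Sutter, Berta, and Tomamichel~\cite{SBT17}.
Neither result is used in the proof.

\section{Preliminaries}

\paragraph{Notation.}
We assume $n\ge2$ and $E\ne\emptyset$, as the other cases are trivial.
The weight of a set is the sum of the weights of its elements.
Vectors lie in $\R^V$, with standard basis $(\Be_i)$ and Euclidean norm $\norm{\cdot}$.
For symmetric matrices, $\inprod{\BF,\BX}:=\tr(\BF\BX)$, and $\preceq$ is the positive semidefinite order.
The Frobenius norm is $\norm{\cdot}_F$.

\paragraph{Flows.}
Given a flow $f$ in an undirected network, we orient each edge along the flow, so that $f(e)\ge0$.
Besides the max-flow min-cut theorem, we use two standard routines.

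\begin{theorem}[Flow decomposition and rounding]\label{thm:flows}
Let $f$ be a source--sink flow in a network with $N$ vertices and $M$ edges.
Each of the following takes $O(M\log N)$ time.
\begin{enumerate}
\item[(a)] \textup{\cite{ST83}; see also \cite{KRV09}.}
Split $f$ into a circulation and at most $M$ flows along simple source--sink paths, all following the orientation of $f$, and list the value, first edge, and last edge of each path.
The values are integers if $f$ is integral.
\item[(b)] \textup{\cite[Sections~3.3 and~4]{KP15}.}
Sample a flow $f'$ such that $f'(e)\in\{\lfloor f(e)\rfloor,\lceil f(e)\rceil\}$ and $\E[f'(e)]=f(e)$ on every edge $e$.
\end{enumerate}
\end{theorem}

Part~(b) can be skipped when $1/r$ is an integer, which is the case for which the game of~\cite{SYY25} is stated.
Since $\beta_b(G)$ may exceed $1$, we allow every $r>0$, and (b) serves only to keep the term $b(V)$ in $\mu$.
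As in~\cite{SYY25}, the $O((m+n)\log n)$ time for processing a flow is counted as part of the max-flow computation, and square roots and Gaussian samples have unit cost.

\paragraph{Gaussian tails.}
If $\xi\sim N(0,1)$ and $s>0$, then
\begin{equation}\label{eq:gauss}
  \Pr(\xi>1)\ge0.15
  \qquad\text{and}\qquad
  \Pr(\xi^2>s)\le2e^{-s/2}.
\end{equation}

\section{An Elementary Cut-Matching Game for Bipartiteness Ratio}

\subsection{A Flow-Cut Alternative}

For $i,j\in V$, possibly equal, let $\Ba_{ij}:=\Be_i/\sqrt{b(i)}+\Be_j/\sqrt{b(j)}$.

\begin{definition}[matching matrix]
A \emph{matching matrix} for $L\subseteq V$ is a matrix
\[
  \BF=\frac14\sum_{i,j\in L}p_{ij}\,\Ba_{ij}\Ba_{ij}^\top,
  \qquad\text{where } p_{ij}\ge0 \text{ and } \sum_{j\in L}p_{ij}=\sum_{j\in L}p_{ji}=b(i)\text{ for all } i\in L.
\]
\end{definition}

The row and column sums give $\sum_{i,j\in L}p_{ij}\bigl(y_i^2/b(i)+y_j^2/b(j)\bigr)=2\sum_{i\in L}y_i^2$ for every $\By$.
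For real $u$ and $v$, the square $(u+v)^2$ is at most $2(u^2+v^2)$, and it is at least $u^2+v^2$ if $u,v\ge0$.
Hence
\begin{equation}\label{eq:matching}
  \zeros\preceq\BF\preceq\BI,
  \qquad\text{and}\qquad
  \By^\top\BF\By\ge\frac12\sum_{i\in L}y_i^2\quad\text{if $\By$ is nonnegative on $L$.}
\end{equation}

For the analysis, fix a minimizer $\Bx^*$ of $\beta_b$.
Let $B:=\sum_ib(i)\abs{x_i^*}$, and let $\Bz_*$ be the unit vector with entries $\sqrt{b(i)/B}\;x_i^*$.

\begin{lemma}\label{lem:flow}
Given $L\subseteq V$ and $r>0$, one max-flow computation yields either
\begin{enumerate}
\item[(i)] a nonzero $\Bx\in\{0,\pm1\}^V$ with $\beta_b(\Bx)<r$, or
\item[(ii)] a random matching matrix $\BF$ for $L$, with at most $\mu$ nonzero coefficients $p_{ij}$, such that $\E[\Bz_*^\top\BF\Bz_*]\le\beta_b(G)/r$.
If $1/r$ is an integer, this bound holds without the expectation.
\end{enumerate}
\end{lemma}

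\begin{proof}
Build an undirected network with a source $s^+$, a sink $s^-$, and two vertices $i^+,i^-$ for every $i\in V$.
Each $(i,j)\in E$ gives two \emph{inner} edges $(i^+,j^-)$ and $(j^+,i^-)$ of capacity $w(i,j)/r$.
Each $i\in L$ gives two \emph{terminal} edges $(s^+,i^+)$ and $(i^-,s^-)$ of capacity $b(i)$.
Compute a maximum flow.

Suppose that its value is less than $b(L)$.
Let $\chi$ be the indicator of the source side of a minimum cut, and set $x_i:=\chi(i^+)-\chi(i^-)$.
The terminal edges contribute $\sum_{i\in L}b(i)(1-x_i)$ to the cut.
The inner edges contribute at least $\cost(\Bx)/r$, because
\[
  \abs{x_i+x_j}\le\abs{\chi(i^+)-\chi(j^-)}+\abs{\chi(j^+)-\chi(i^-)}.
\]
The total is less than $b(L)$, so $\cost(\Bx)/r<\sum_{i\in L}b(i)x_i\le\sum_{i\in V}b(i)\abs{x_i}$.
This gives~(i).

Otherwise the flow saturates every terminal edge.
Round it to an integral flow $f$ by Theorem~\ref{thm:flows}(b), which leaves the terminal edges unchanged, and decompose $f$ by Theorem~\ref{thm:flows}(a).
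Let $p_{ij}$ be the total value of the paths that start with $(s^+,i^+)$ and end with $(j^-,s^-)$.
These numbers define a matching matrix $\BF$ for $L$.
They are at most $n^2$ nonnegative integers of sum $b(L)$, and they come from at most $2(m+n)$ paths, so at most $\mu$ are nonzero.

Label each vertex $i^\pm$ with $\pm x_i^*$.
Along a path from $i^+$ to $j^-$, the absolute changes of the label add up to at least $\abs{x_i^*+x_j^*}$.
Using $\abs{x_i^*+x_j^*}\le2$ and then summing over the paths, we get
\begin{align*}
  B\cdot\Bz_*^\top\BF\Bz_*
  =\frac14\sum_{i,j\in L}p_{ij}(x_i^*+x_j^*)^2
  &\le\frac12\sum_{i,j\in L}p_{ij}\abs{x_i^*+x_j^*}\\
  &\le\frac12\sum_{(i,j)\in E}\bigl(f(i^+,j^-)+f(j^+,i^-)\bigr)\abs{x_i^*+x_j^*}.
\end{align*}
The flow $f$ obeys each capacity in expectation, and it always does so if $1/r$ is an integer.
In the same sense, the last expression is at most $\cost(\Bx^*)/r=B\,\beta_b(G)/r$.
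\end{proof}

\subsection{Cut-Matching Game via a Chain of Averages}

Let $k\ge1$, and let $\BF_1,\BF_2,\dots$ be any symmetric matrices with $\zeros\preceq\BF_t\preceq\BI$.
Set $\BU_{\ell,t}:=\zeros$ for $\ell\le0$ and all $t$.
For $1\le\ell\le k$, set $\BU_{\ell,0}:=\BI$ and
\begin{equation}\label{eq:chain}
  \BU_{\ell,t}:=\BU_{\ell,t-1}-\BF_t\,(\BU_{\ell,t-1}-\BU_{\ell-1,t-1}).
\end{equation}
Finally, let $\BX_t:=\sum_{\ell=1}^k2^{-\ell}\,\BU_{\ell,t}\BU_{\ell,t}^\top$.
The next lemma takes the place of the regret bound for matrix multiplicative weights.

\begin{lemma}[Chain lemma]\label{lem:chain}
For all $t,T\ge1$:
\begin{enumerate}
\item[(i)] $\tr\BX_t\le\tr\BX_{t-1}-\frac12\inprod{\BF_t,\BX_{t-1}}$.
\item[(ii)] If $\tr\BX_T\le2^{-k}/4$, then $\sum_{t=1}^T\BF_t\succeq\frac k4\,\BI$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeros\preceq\BF\preceq\BI$, then $\BF^2\preceq\BF$. So for all vectors $\Bu$ and $\Bv$,
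\begin{equation}\label{eq:square}
\begin{aligned}
  \norm{\Bu-\BF(\Bu-\Bv)}^2
  &\le\norm{\Bu}^2-2\,\Bu^\top\BF(\Bu-\Bv)+(\Bu-\Bv)^\top\BF(\Bu-\Bv)\\
  &=\norm{\Bu}^2-\Bu^\top\BF\Bu+\Bv^\top\BF\Bv.
\end{aligned}
\end{equation}

(i) Let $q_\ell:=\tr(\BU_{\ell,t-1}^\top\BF_t\BU_{\ell,t-1})$, so that $q_\ell\ge0$ and $q_0=0$.
Applying \eqref{eq:square} to each column of \eqref{eq:chain} gives
$\norm{\BU_{\ell,t}}_F^2\le\norm{\BU_{\ell,t-1}}_F^2-q_\ell+q_{\ell-1}$.
Therefore
\[
  \tr\BX_{t-1}-\tr\BX_t
  \ge\sum_{\ell=1}^k2^{-\ell}(q_\ell-q_{\ell-1})
  \ge\frac12\sum_{\ell=1}^k2^{-\ell}q_\ell
  =\frac12\inprod{\BF_t,\BX_{t-1}}.
\]

(ii) Fix a unit vector $\Bz$.
The vectors $\Bd_{\ell,t}:=\Bz-\BU_{\ell,t}\Bz$ obey the same recurrence,
$\Bd_{\ell,t}=\Bd_{\ell,t-1}-\BF_t(\Bd_{\ell,t-1}-\Bd_{\ell-1,t-1})$, now with $\Bd_{0,t}=\Bz$.
Apply \eqref{eq:square} for $\ell=1,\dots,k$ and add.
The quadratic forms telescope, leaving
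\[
  \sum_{\ell=1}^k\norm{\Bd_{\ell,t}}^2-\sum_{\ell=1}^k\norm{\Bd_{\ell,t-1}}^2
  \le\Bz^\top\BF_t\Bz-\Bd_{k,t-1}^\top\BF_t\Bd_{k,t-1}
  \le\Bz^\top\BF_t\Bz.
\]
Since $\Bd_{\ell,0}=\zeros$ for $\ell\ge1$, summing over $t$ gives
\begin{equation}\label{eq:drift}
  \sum_{\ell=1}^k\norm{\Bz-\BU_{\ell,T}\Bz}^2\le\sum_{t=1}^T\Bz^\top\BF_t\Bz.
\end{equation}
By hypothesis, $\norm{\BU_{\ell,T}\Bz}^2\le\norm{\BU_{\ell,T}}_F^2\le2^\ell\tr\BX_T\le1/4$.
So each of the $k$ terms on the left of \eqref{eq:drift} is at least $(1-\frac12)^2=\frac14$.
\end{proof}

Fix a constant $c\ge2$, which controls the failure probability, and set
\[
  k:=\lceil\log_2n\rceil,\qquad
  \Lambda:=2\ln(40n^2),\qquad
  T:=\lceil40\Lambda\ln(8n^{c+2})\rceil,\qquad
  \alpha:=4T/k.
\]
Thus $T=O(\log^2n)$ and $\alpha=O(\log n)$.
The game is Algorithm~\ref{alg:game}.
By \eqref{eq:matching}, Lemma~\ref{lem:chain} applies to the matrices it produces.

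\begin{algorithm}[ht]
\caption{Cut-Matching Game with a Chain of Averages}\label{alg:game}
\DontPrintSemicolon
\KwIn{a graph $G=(V,E,w)$, vertex weights $b$, and a target $r>0$.}
\For{$t=1$ \KwTo $T$}{
  Draw $\By\sim N(\zeros,\BX_{t-1})$ with fresh randomness, and let $L\gets\{i\in V: y_i>0\}$.\;
  Apply Lemma~\ref{lem:flow} to $L$ and $r$.\;
  If it yields a vector $\Bx$, \Return $\Bx$. Otherwise let $\BF_t$ be the matrix it yields.\;
}
\Return $\BF_1,\dots,\BF_T$.\;
\end{algorithm}

\subsubsection{Progress in one round}

Let $\Phi_t:=0$ if the algorithm returns a vector in one of the first $t$ rounds, and $\Phi_t:=\tr\BX_t$ otherwise.

\begin{lemma}\label{lem:progress}
$\E[\Phi_t]\le\bigl(1-\frac1{40\Lambda}\bigr)\,\E[\Phi_{t-1}]$ for $1\le t\le T$.
\end{lemma}

\begin{proof}
Condition on the first $t-1$ rounds.
We may assume that the algorithm is still running, and we write $\BX:=\BX_{t-1}$.
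Let $\mathcal G$ be the event that
\[
  (\Ba_{ij}^\top\By)^2\le\Lambda\cdot\Ba_{ij}^\top\BX\Ba_{ij}\qquad\text{for all }i,j\in V.
\]
The centered Gaussian $\Ba_{ij}^\top\By$ has variance $\Ba_{ij}^\top\BX\Ba_{ij}$.
By \eqref{eq:gauss}, $\mathcal G$ fails with probability at most $2n^2e^{-\Lambda/2}=0.05$.
Define
\[
  Y:=\mathbf 1_{\mathcal G}\cdot\sum_{i\,:\,y_i>\sqrt{X_{ii}}}X_{ii}.
\]
Since $y_i\sim N(0,X_{ii})$, each nonzero $X_{ii}$ is counted in $Y$ with probability at least $0.15-0.05$.
Hence $\E[Y]\ge\Phi_{t-1}/10$, and it is enough to show that every outcome satisfies
\begin{equation}\label{eq:pointwise}
  \Phi_t\le\Phi_{t-1}-\frac{Y}{4\Lambda}.
\end{equation}
If round $t$ returns a vector, this holds because $\Phi_t=0$ and $Y\le\Phi_{t-1}$.
Otherwise, by Lemma~\ref{lem:chain}(i), it suffices that $\Lambda\inprod{\BF_t,\BX}\ge Y/2$.
This is clear if $\mathcal G$ fails, as $Y=0$.
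If $\mathcal G$ holds, then, since $\BF_t$ is a nonnegative combination of the matrices $\Ba_{ij}\Ba_{ij}^\top$,
\[
  \Lambda\inprod{\BF_t,\BX}\ge\By^\top\BF_t\By
  \overset{\eqref{eq:matching}}{\ge}\frac12\sum_{i\in L}y_i^2\ge\frac Y2.\qedhere
\]
\end{proof}

\subsubsection{Putting things together}

We call the output $\BF_1,\dots,\BF_T$ a \emph{certificate} if $\sum_t\BF_t\succeq\frac k4\BI$.
Up to constants, this is the eigenvalue bound that~\cite{SYY25} establishes for the union of its demand graphs.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:game} has the following properties.
\begin{enumerate}
\item[(i)] With probability at least $1-n^{-c}$, it returns a vector or a certificate.
\item[(ii)] If $1/r$ is an integer, a certificate proves that $\beta_b(G)\ge r/\alpha$.
\item[(iii)] For any $r>0$ with $r\ge4\alpha\beta_b(G)$, it returns a vector with probability at least $1/2$.
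\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi_0\le n$, Lemma~\ref{lem:progress} gives $\E[\Phi_T]\le ne^{-T/(40\Lambda)}\le n^{-c}/(8n)$.
By Markov's inequality, $\Phi_T\le1/(8n)\le2^{-k}/4$ with probability at least $1-n^{-c}$.
Now (i) follows from Lemma~\ref{lem:chain}(ii).

Let $Z$ be the sum of $\Bz_*^\top\BF_t\Bz_*$ over the rounds that produce a matrix.
A certificate forces $Z\ge k/4$.
If $1/r$ is an integer, then $Z\le T\beta_b(G)/r$ by Lemma~\ref{lem:flow}, and (ii) follows.
In the setting of (iii), the same lemma gives $\E[Z]\le T\beta_b(G)/r\le k/16$, so a certificate is returned with probability at most $1/4$.
By (i), a vector is returned with probability at least $1-n^{-c}-1/4\ge1/2$.
\end{proof}

\subsection{Fast Implementation with Exact Sampling}

The algorithm never forms the matrices $\BU_{\ell,t}$ or $\BX_t$.
It runs the recurrence \eqref{eq:chain} on vectors instead.

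\begin{lemma}\label{lem:sample}
Given matrices $\BF_1,\dots,\BF_t$ from Lemma~\ref{lem:flow}, with $0\le t<T$, one can sample from $N(\zeros,\BX_t)$ in $O(kT\mu)$ operations.
\end{lemma}

\begin{proof}
Draw independent vectors $\Bg_\ell\sim N(\zeros,2^{-\ell}\BI)$ for $1\le\ell\le k$, and consider
\[
  \Bv_{\ell,\tau}:=\sum_{d=0}^{k-1}\BU_{\ell-d,\tau}\,\Bg_{k-d}
  \qquad(0\le\ell\le k,\ 0\le\tau\le t).
\]
The vector $\Bv_{k,t}=\sum_{\ell=1}^k\BU_{\ell,t}\Bg_\ell$ has distribution $N(\zeros,\BX_t)$.
To compute it, start from $\Bv_{0,\tau}=\zeros$ and $\Bv_{\ell,0}=\Bg_k+\dots+\Bg_{k-\ell+1}$.
Equation \eqref{eq:chain} holds trivially for $\ell\le0$ as well, so by linearity
\[
  \Bv_{\ell,\tau}=\Bv_{\ell,\tau-1}-\BF_\tau(\Bv_{\ell,\tau-1}-\Bv_{\ell-1,\tau-1})
  \qquad(1\le\ell\le k,\ 1\le\tau\le t).
\]
Each of these $kt$ steps takes $O(n+\mu)=O(\mu)$ operations, because $\BF_\tau$ is a sum of at most $\mu$ matrices with at most four nonzero entries each.
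\end{proof}

It remains to count operations and to search for $r$.

\begin{theorem}\label{thm:main}
Fix a constant $c\ge2$.
\begin{enumerate}
\item[(a)] Let $1/r$ be a positive integer.
With probability at least $1-n^{-c}$, Algorithm~\ref{alg:game} returns a nonzero $\Bx\in\{0,\pm1\}^V$ with $\beta_b(\Bx)<r$, or a certificate that $\beta_b(G)=\Omega(r/\log n)$.
It uses $O(\log^2n)$ max-flow computations in undirected networks of size $O(m+n)$, and $O(\mu\log^5n)$ further arithmetic operations.
\item[(b)] With probability at least $1-n^{-c}$, a sequence of $O(\log(w(E)b(V)))$ runs of Algorithm~\ref{alg:game}, each within the cost in~(a), yields a nonzero $\Bx\in\{0,\pm1\}^V$ with $\beta_b(\Bx)\le O(\log n)\cdot\beta_b(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $r>0$, a run computes at most $T$ flows and, by Lemma~\ref{lem:sample}, performs $O(kT^2\mu)=O(\mu\log^5n)$ other operations.
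Together with Lemma~\ref{lem:correct}(i) and~(ii), this proves~(a).

For (b), let $h:=\lceil\log_2(w(E)b(V))\rceil+1$ and $K:=\lceil3(c+1)h\rceil$.
Start with $r=w(E)$ and the all-ones vector $\Bx$, and run Algorithm~\ref{alg:game} $K$ times.
Whenever a run returns a vector, replace $\Bx$ by that vector and halve $r$.
This maintains $\beta_b(\Bx)<2r$.
(After scaling by $w(E)$, all capacities are integers of size $\poly(w(E)b(V))$.)

If $r<4\alpha\beta_b(G)$ at the end, then $\beta_b(\Bx)<8\alpha\beta_b(G)$.
If $r$ was halved at least $h$ times, then $\beta_b(\Bx)<1/b(V)$, which forces $\beta_b(\Bx)=0$ because $\cost(\Bx)$ is an integer.
So the final $\Bx$ is an $8\alpha$-approximation unless all $K$ runs have $r\ge4\alpha\beta_b(G)$ and fewer than $h$ of them return a vector.
By Lemma~\ref{lem:correct}(iii), this is no more likely than getting $H<h$ heads in $K$ fair coin tosses, and
\[
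  \Pr(H<h)\le2^h\,\E[2^{-H}]=2^h(3/4)^K\le2^{-ch}\le n^{-c},
\]
where we used $(3/4)^3<1/2$ and $2^h\ge b(V)\ge n$.
\end{proof}

\end{document}
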